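\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{asm*}{Assumptions}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\bp}{\mathbf p}
\newcommand{\br}{\mathbf r}
\newcommand{\bd}{\mathbf d}
\newcommand{\bw}{\mathbf w}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\e}{\varepsilon}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\DeclareMathOperator{\sgn}{sign}

\title[Markovian cookie stacks: a short proof]{A short proof of the limit
theorems for excited random walks with Markovian cookie stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

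\begin{document}

\begin{abstract}
We consider an excited random walk on $\Z$ in which the cookies at each site
are generated by a finite state Markov chain. Kosygina and Peterson determined
when this walk is transient and when it is ballistic, and they found its limit
laws in all transient cases. We give a short, self-contained proof of these
results.

The main difficulty is to find the exact tails of the lifetime and the total
progeny of a branching-like process. We obtain both from one telescoping
identity, in which an incomplete gamma function is evaluated along the process.
The argument treats all positive tail exponents at once and identifies the
constants. It requires no diffusion approximation, overshoot estimate, or
multiscale coupling.
\end{abstract}

\maketitle

\section{Introduction}

An excited random walk (ERW) on $\Z$ is specified by an array
$\omega=(\omega_x(j))_{x\in\Z,\,j\ge1}$ of numbers in $[0,1]$, called cookies.
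The walk $(X_n)_{n\ge0}$ starts at $0$. When it is at $x$ for the $j$-th time,
it moves to $x+1$ with probability $\omega_x(j)$ and to $x-1$ otherwise. The
model goes back to \cite{BW03,Zer05}.

If only boundedly many cookies per site differ from $1/2$, the criteria for
transience and positive speed and the transient limit laws are due to
\cite{Zer05,BS08a,BS08b,KZ08,KM11}. Kozma, Orenshtein and Shinkar \cite{KOS16}
settled the question of recurrence for periodic stacks. Kosygina and Peterson
\cite{KP17} then obtained the whole picture for Markovian stacks, and the
scaling limit of the recurrent walk was studied later in \cite{KMP22}. The
purpose of this paper is to reprove the four main theorems of \cite{KP17}, under
the same hypotheses, by a much shorter argument.

\subsection{Description of the model}

Fix a finite set $\cR$, a stochastic matrix $K$ on $\cR$, a probability
distribution $\eta$ on $\cR$, and a function $p:\cR\to(0,1)$. Distributions on
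$\cR$ are row vectors and functions are column vectors. In particular $\bp$ is
the vector of values of $p$, and $\one$ is the vector of ones.

\begin{asm*}
The matrix $K$ has exactly one closed irreducible class $\cR_0$. The cookies are
$\omega_x(j)=p(R^x_j)$, where $(R^x_j)_{j\ge1}$, $x\in\Z$, are independent
Markov chains with transition matrix $K$ and initial law $\eta$.
\end{asm*}

We write $P$ and $E$ for probability and expectation averaged over both the
cookies and the walk. Let $\mu$ be the stationary distribution of $K$ and put
$\bar p=\mu\bp$. Since $\mu$ is unique,
\begin{equation}\label{poisson}
 \ker(I-K)=\R\one,\qquad
 \operatorname{range}(I-K)=\{\mathbf f:\ \mu\mathbf f=0\}.
\end{equation}
Replacing $\bp$ by $\one-\bp$ turns $X$ into $-X$. We call this
\emph{reflection}.

In the critical case $\bar p=1/2$ we need some parameters. Let $D_p$ and
$D_{1-p}$ be the diagonal matrices with entries $p(i)$ and $1-p(i)$. Then
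$\pi=2\mu D_{1-p}K$ and $\tilde\pi=2\mu D_pK$ are probability vectors. By
\eqref{poisson} there is exactly one vector $\br=(r(i))_{i\in\cR}$ with
\begin{equation}\label{rdef}
 (I-K)\br=2\bp-\one,\qquad \pi\br=0.
\end{equation}
Set
\begin{equation}\label{params}
 \nu=2+2\tilde\pi\br,\qquad \delta=\frac{2\eta\br}{\nu},
\end{equation}
and let $\tilde\delta$ be the value of $\delta$ for the reflected model. We check
in Section~\ref{sec:meanvar} that $\nu>0$ and that these are the parameters of
\cite{KP17}.

\subsection{Main results}

Theorems \ref{th:noncrit}--\ref{th:limdist} are due to Kosygina and Peterson
\cite{KP17}. Let $\Phi$ be the standard normal distribution function.

\begin{thm}\label{th:noncrit}
If $\bar p\ne1/2$, then $X_n/n$ converges a.s.\ to a constant $v_0\neq0$ which
has the sign of $\bar p-1/2$. In particular, the walk is transient in that
direction. Moreover, there is $b>0$ such that
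$P(X_n-nv_0\le xb\sqrt n)\to\Phi(x)$ for all $x\in\R$.
\end{thm}

\begin{thm}\label{th:rectran}
Let $\bar p=1/2$. Then $\delta+\tilde\delta<1$. Almost surely, $X_n\to\infty$
if $\delta>1$, $X_n\to-\infty$ if $\tilde\delta>1$, and the walk visits every
site infinitely often if $\max\{\delta,\tilde\delta\}\le1$.
\end{thm}

\begin{thm}\label{th:speed}
Let $\bar p=1/2$. Then $X_n/n$ converges a.s.\ to a constant $v_0$. This constant
is positive exactly when $\delta>2$ and negative exactly when $\tilde\delta>2$.
\end{thm}

Put $T_n=\inf\{k\ge0:X_k=n\}$. For $0<\alpha<2$ and $b>0$ let $L_{\alpha,b}$ be
the stable distribution function whose characteristic exponent at $u$ is
\[
 -b|u|^\alpha\bigl(1-i\tan(\tfrac{\pi\alpha}2)\sgn u\bigr)\quad(\alpha\ne1),
 \qquad
 -b|u|\bigl(1+\tfrac{2i}\pi\log|u|\sgn u\bigr)\quad(\alpha=1).
\]

\begin{thm}\label{th:limdist}
Let $\bar p=1/2$ and $\delta>1$. For some $b>0$ the following limits hold for all
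$x\in\R$.
\begin{enumerate}
\item[(i)] If $\delta<2$, then $P(T_n\le xn^{2/\delta})\to L_{\delta/2,b}(x)$
and, when $x>0$,
\[
 P(X_n\le xn^{\delta/2})\to1-L_{\delta/2,b}(x^{-2/\delta}).
\]
\item[(ii)] If $\delta=2$, there are $a>0$, $D(n)\sim a^{-1}\log n$ and
$\Lambda(n)\sim an/\log n$ for which
\[
 P\Bigl(\frac{T_n-nD(n)}n\le x\Bigr)\to L_{1,b}(x),\qquad
 P\Bigl(\frac{X_n-\Lambda(n)}{n/(\log n)^2}\le x\Bigr)\to1-L_{1,b}(-x/a^2).
\]
\item[(iii)] If $2<\delta<4$, then
\[
 P\Bigl(\frac{T_n-n/v_0}{n^{2/\delta}}\le x\Bigr)\to L_{\delta/2,b}(x),\qquad
 P\Bigl(\frac{X_n-nv_0}{v_0^{1+2/\delta}n^{2/\delta}}\le x\Bigr)
 \to1-L_{\delta/2,b}(-x).
\]
\item[(iv)] If $\delta=4$, then
\[
 P\Bigl(\frac{T_n-n/v_0}{b\sqrt{n\log n}}\le x\Bigr)\to\Phi(x),\qquad
 P\Bigl(\frac{X_n-nv_0}{bv_0^{3/2}\sqrt{n\log n}}\le x\Bigr)\to\Phi(x).
\]
\item[(v)] If $\delta>4$, then (iv) holds with $\sqrt n$ in place of
$\sqrt{n\log n}$.
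\end{enumerate}
\end{thm}

Reflection gives the limit laws for $\tilde\delta>1$.

\subsection{An overview of ideas and earlier work}

The proof has three parts.

\textit{(1) Reduction to a branching-like process.}
The numbers of left steps from successive sites form a Markov chain $V$, the
backward branching-like process (BLP). Limit laws for $T_n$ follow from the tails
of the lifetime $\sigma$ and the total progeny $W$ of an excursion of $V$. This
plan comes from Kesten, Kozlov and Spitzer \cite{KKS75} and was brought to ERWs
by Basdevant and Singh \cite{BS08a,BS08b}. We follow it, using a stationary
version of $V$ built by the monotone scheme of Loynes \cite{Loy62}. This version
gives transience, the law of large numbers and a bound on backtracking directly,
so we need neither the forward BLP nor a zero-one law.

\textit{(2) Mean and variance.}
One step of $V$ is, up to a bounded error, a stopped martingale with bounded
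increments. This is the usual martingale approximation by a Poisson equation
\cite{Gor69}. It replaces the covariance computations and concentration bounds
of \cite{KP17}.

\textit{(3) Tails of $\sigma$ and $W$.}
This is the main step. In \cite{KP17} the tails are found by the method of
Kosygina and Mountford \cite{KM11}; see also \cite{DK15}. That method proves
convergence to a squared Bessel process, bounds overshoots, estimates exit
probabilities on each geometric scale, and joins the scales by a coupling with a
birth-and-death-like chain.

We take the tail function of the corresponding functional of the diffusion, which
is an incomplete gamma function, and evaluate it along $V$. Taylor's formula
bounds the error made in one step, and the errors add up to an exact formula for
the tail of $\sigma$ or $W$. The early errors produce the constant in the
asymptotics. The late errors are negligible after averaging over the level.

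The closest precedent for this step is \cite{BS08b}, which treats boundedly many
non-negative cookies and $1<\delta\le2$. There a Bessel function is evaluated
along $V$ to expand the Laplace transform of $W$, after a separate study of
$\sigma$ and of the stationary law by generating functions. Working with the tail
itself removes these inputs and the restriction on $\delta$.

Several of our devices are familiar. The telescoping is Lindeberg's
\cite{Lin22}. Proving an averaged tail estimate and then using monotonicity is an
idea from Goldie's implicit renewal theory \cite{Gol91}. Power Lyapunov functions
go back to Lamperti \cite{Lam63}, and \cite{HMW13} uses them to find tail
exponents of excursion functionals. The construction of a harmonic function by
correcting that of the diffusion is taken from Denisov and Wachtel \cite{DW15}.
For exact tails of return times of Lamperti chains, obtained by a change of
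measure, see \cite{DKW25}.

We use no result from the ERW literature. Apart from textbook facts on Markov
chains, martingales and ergodic sequences, we quote only the two classical limit
theorems stated in Section~\ref{ssec:main}. The auxiliary results of \cite{KP17}
on the forward BLP, and on survival of $V$ when $\delta\le0$, are not needed and
are not reproved.

\subsection{Structure of the paper}

Section~\ref{sec:blp} defines the BLP, states Theorem~\ref{th:tails} on its
tails, and deduces Theorems \ref{th:rectran}--\ref{th:limdist}.
Section~\ref{sec:meanvar} computes the moments of one step, and
Section~\ref{sec:noncrit} proves Theorem~\ref{th:noncrit}.
Section~\ref{sec:tails} derives Theorem~\ref{th:tails} from four lemmas, which
are proved in Section~\ref{sec:lemmas}. The letters $c$ and $C$ denote positive
constants which may change from line to line.

\section{The associated branching-like process}\label{sec:blp}

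Given $\omega$, let $\xi_x(j)$ be independent Bernoulli variables with means
$\omega_x(j)$. The walk leaves $x$ to the right on its $j$-th visit if
$\xi_x(j)=1$ (a success) and to the left if $\xi_x(j)=0$ (a failure). Under $P$
the sequences $\xi_x$, $x\in\Z$, are i.i.d., and each a.s.\ has infinitely many
successes and failures. Let $F^x(m)$ be the number of failures in $\xi_x$ before
the $m$-th success.

\subsection{The backward branching-like process}

The BLP is the Markov chain on $\Z_+=\{0,1,\dots\}$ defined by
\[
 V_k=F^k(V_{k-1}+1),\qquad k\ge1.
\]
We write $P_x$ and $E_x$ when $V_0=x$. Because $0<p<1$, we have $P_x(V_1=y)>0$
for all $x,y\in\Z_+$. Put
\[
 \sigma=\inf\{k\ge1:V_k=0\},\qquad W=\sum_{1\le k<\sigma}V_k .
\]

\begin{thm}\label{th:tails}
Let $\bar p=1/2$. If $\delta\le0$, then $V$ is not positive recurrent. If
$\delta>0$, then for every $x\in\Z_+$ the limit
$h(x)=\lim_nE_x[V_n^\delta\ind{n<\sigma}]$ exists in $(0,\infty)$, and as
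$t\to\infty$
\[
 P_x(\sigma>t)\sim\frac{h(x)}{\Gamma(1+\delta)}\Bigl(\frac2{\nu t}\Bigr)^{\delta},
 \qquad
 P_x(W>t)\sim\frac{h(x)}{\Gamma(1+\delta/2)}\Bigl(\frac1{2\nu t}\Bigr)^{\delta/2}.
\]
\end{thm}

The proof is in Section~\ref{sec:tails}. We first relate $V$ to the walk, for an
arbitrary value of $\bar p$. For $n\in\Z$ define
\[
 \cD^n_n=0,\qquad \cD^x_n=F^x(\cD^{x+1}_n+1)\quad(x<n).
\]
For $n\ge1$ the vector $(\cD^n_n,\dots,\cD^0_n)$ is distributed as
$(V_0,\dots,V_n)$ under $P_0$. Each $F^x$ is nondecreasing, so $\cD^x_n$
increases with $n$ to a limit $\cD^x\in[0,\infty]$. The sequence
$(\cD^x)_{x\in\Z}$ is a shift-equivariant function of the i.i.d.\ sequence
$(\xi_x)$, and hence is stationary and ergodic.

We have $P(\cD^0\le m)=\lim_nP_0(V_n\le m)$. Thus, if $V$ is positive recurrent,
$\cD^0$ has the stationary law of $V$, and
\begin{equation}\label{stat}
 \cD^0<\infty\ \text{a.s.},\qquad P(\cD^0=0)>0,\qquad
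 E\cD^0=E_0W/E_0\sigma .
\end{equation}
If $V$ is not positive recurrent, then $\cD^0=\infty$ a.s.

\begin{lem}\label{lem:path}
Let $\ell^x_t$ be the number of left steps from $x$ among the first $t$ steps of
the walk. Then $\ell^x_t\le\cD^x$ for all $x$ and $t$. If $T_n<\infty$, then
$\ell^x_{T_n}=\cD^x_n$ for $0\le x\le n$.
\end{lem}

\begin{proof}
Suppose $\ell^x_t>0$ and consider the last of these steps. Every earlier right
step from $x$ has been undone by a left step from $x+1$, so at most
$\ell^{x+1}_t$ successes at $x$ precede it. Hence
$\ell^x_t\le F^x(\ell^{x+1}_t+1)$. For $n>t$ we have $\ell^n_t=0$, and downward
induction gives $\ell^x_t\le\cD^x_n\le\cD^x$ for $x\le n$.

If $t=T_n$ and $0\le x<n$, the walk has made exactly $\ell^{x+1}_t+1$ right steps
from $x$, and its last step from $x$ was one of them. So
$\ell^x_t=F^x(\ell^{x+1}_t+1)$. Since $\ell^n_t=0$, the second claim follows.
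\end{proof}

\begin{prop}\label{pr:walk}
Put $v=(1+2E\cD^0)^{-1}$, with $1/\infty=0$.
\begin{enumerate}
\item[(a)] If $V$ is not positive recurrent, then $P(X_n\to\infty)=0$.
\item[(b)] If $V$ is positive recurrent, then $X_n\to\infty$ a.s.,
\begin{gather}
 \sup_{n\ge1}\Bigl|T_n-n-2\sum_{x=0}^{n-1}\cD^x_n\Bigr|<\infty\quad\text{a.s.},
 \label{Tn}\\
 \lim_{j\to\infty}\ \sup_{m\ge0}\,P\Bigl(\inf_{k\ge T_{m+j}}X_k<m\Bigr)=0.
 \label{back}
\end{gather}
\item[(c)] Almost surely $\limsup_nX_n/n\le v$. If $v>0$, then $X_n/n\to v$ a.s.
\end{enumerate}
\end{prop}

\begin{proof}
(a) On $\{X_n\to\infty\}$ all $T_n$ are finite and the walk makes finitely many
left steps from $0$. By Lemma~\ref{lem:path} their number is $\cD^0$, which is
a.s.\ infinite.

(b) By \eqref{stat} and ergodicity, a.s.\ every $\cD^x$ is finite and $\cD^x=0$
for some $x<0$. By Lemma~\ref{lem:path} the walk is bounded below and makes
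finitely many left steps from each site. Hence $X_n\to\infty$. Since
\begin{equation}\label{steps}
 T_n=n+2\sum_{x<n}\ell^x_{T_n}\qquad\text{whenever }T_n<\infty,
\end{equation}
and the total number of left steps from negative sites is finite, we get
\eqref{Tn}. To go from $m+j$ to $m-1$ the walk must step left from each of
$m,\dots,m+j$. So the probability in \eqref{back} is at most
$P(\cD^0>0,\dots,\cD^j>0)$, which tends to $0$ by ergodicity.

(c) We have $\cD^x_{x+j}\le\cD^x_n\le\cD^x$ for $x\le n-j$. Apply the ergodic
theorem to the two outer sequences and let $j\to\infty$. This gives
$n^{-1}\sum_{x=0}^{n-1}\cD^x_n\to E\cD^0$ a.s. By \eqref{steps},
$\liminf T_n/n\ge1/v$, and therefore $\limsup X_n/n\le v$. If $v>0$, then (b)
applies and $T_n/n\to1/v$. In particular $T_{n+1}-T_n=o(n)$. It remains to note
that $|X_k-n|\le T_{n+1}-T_n$ for $T_n\le k<T_{n+1}$.
\end{proof}

\subsection{Proofs of the main results in the critical case}\label{ssec:main}

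By Theorem~\ref{th:tails}, $V$ is positive recurrent exactly when $\delta>1$. By
Theorem~\ref{th:tails} and \eqref{stat}, $v>0$ exactly when $\delta>2$.

\begin{proof}[Proof of Theorem~\ref{th:rectran}]
The inequality $\delta+\tilde\delta<1$ is part of
Proposition~\ref{pr:moments} below. If a site is visited infinitely often, then
so are both of its neighbors. So a.s.\ either $X_n\to\infty$, or
$X_n\to-\infty$, or every site is visited infinitely often. Apply
Proposition~\ref{pr:walk}(a),(b) to the model and to its reflection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:speed}]
By Proposition~\ref{pr:walk}(c), $X_n/n\to v>0$ if $\delta>2$, and
$\limsup X_n/n\le0$ if $\delta\le2$. These statements and their reflections cover
all cases.
\end{proof}

Now let $V$ be positive recurrent with $V_0=0$, and put $\bar\sigma=E_0\sigma$.
Let $\sigma_k$ be the time of the $k$-th return to $0$ and
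$\Sigma_k=\sum_{i\le\sigma_k}V_i$. Then $\sigma_k$ and $\Sigma_k$ are sums of $k$
independent copies of $\sigma$ and of $W$, respectively. We use two classical
results.

\begin{itemize}
\item[(A)] \cite[Section XVII.5]{Fel71}. Suppose that
$P_0(W>t)\sim ct^{-\alpha}$ with $0<\alpha\le2$. Then for some $b>0$ the
following limits hold in law. If $\alpha<1$, then $\Sigma_k/k^{1/\alpha}$ tends
to $L_{\alpha,b}$. If $\alpha=1$, then $(\Sigma_k-kE_0[W\wedge k])/k$ tends to a
translate of $L_{1,b}$. If $1<\alpha<2$, then $(\Sigma_k-kE_0W)/k^{1/\alpha}$
tends to $L_{\alpha,b}$. If $\alpha=2$, then $(\Sigma_k-kE_0W)/\sqrt{k\log k}$
tends to $N(0,b^2)$.
\item[(B)] \cite[Section I.16, Theorem 1]{Chu67}. If $E_0\sigma^2$ and $E_0W^2$
are finite and $\bar V=E_0W/\bar\sigma$, then
$n^{-1/2}\sum_{i=1}^n(V_i-\bar V)$ tends in law to
$N(0,E_0(W-\bar V\sigma)^2/\bar\sigma)$.
\end{itemize}

The variance in (B) is positive, since $(\sigma,W)$ takes each of the values
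$(2,1)$ and $(2,2)$ with positive probability.

\begin{proof}[Proof of Theorem~\ref{th:limdist}]
Let $B(t)$ equal $t^{2/\delta}$, $\sqrt{t\log t}$ or $\sqrt t$ according as
$\delta<4$, $\delta=4$ or $\delta>4$.

\textit{Step 1. Hitting times.} By \eqref{Tn} we may replace $T_n$ by
$n+2\sum_{i=1}^nV_i$. For $\delta>4$ the limit law is then given by (B),
\eqref{stat} and Theorem~\ref{th:tails}.

Let $\delta\le4$. Take $q=2$ if $\delta>2$, and any $q\in(1,\delta)$ otherwise.
Then $E_0\sigma^q<\infty$, and Burkholder's inequality gives
$E_0|\sigma_k-k\bar\sigma|^q\le Ck$. For $N\ge1$ put
$k_\pm=\lfloor n/\bar\sigma\pm Nn^{1/q}\rfloor$. For large $n$ we have
$\sigma_{k_-}\le n\le\sigma_{k_+}$ with probability at least $1-CN^{-q}$. On this
event
\[
 \Bigl|\sum_{i=1}^nV_i-\Sigma_{\lfloor n/\bar\sigma\rfloor}\Bigr|
 \le\Sigma_{k_+}-\Sigma_{k_-}.
\]
The right side is a sum of $O(n^{1/q})$ copies of $W$. In probability it is
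$O(\sqrt n)$ if $\delta>2$, and by (A) it is $O(n^{2/(q\delta)}\log n)$ if
$\delta\le2$. In both cases it is $o(B(n))$. As $N$ is arbitrary, we may replace
$T_n$ by $n+2\Sigma_{\lfloor n/\bar\sigma\rfloor}$.

Now (A) with $\alpha=\delta/2$ gives the limit laws for $T_n$ in (i), (iii) and
(iv), because $1+2E_0W/\bar\sigma=1/v_0$ when $\delta>2$. If $\delta=2$, then
$E_0[W\wedge n]-E_0[W\wedge\lfloor n/\bar\sigma\rfloor]$ converges, and a positive
multiple of a variable with law $L_{1,b}$ has a law which is a translate of some
$L_{1,b'}$. So (A) gives the law in (ii) with
\[
 D(t)=d_0+\frac2{\bar\sigma}\int_0^tP_0(W>s)\,ds
\]
for a suitable $d_0\in\R$. This function is continuous and increasing. By
Theorem~\ref{th:tails}, $D(t)\sim a^{-1}\log t$ for some $a>0$, and
\begin{equation}\label{slow}
 D(t')-D(t)\to0\qquad\text{when }t'\sim t\to\infty.
\end{equation}

\textit{Step 2. Position.} Let $A(t)$ equal $0$, $tD(t)$ or $t/v_0$ according as
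$\delta<2$, $\delta=2$ or $\delta>2$. We have shown that $(T_n-A(n))/B(n)$ has a
continuous limiting distribution function $G$. We claim that
\begin{equation}\label{invert}
 z_n\to\infty\ \text{ and }\ \frac{n-A(z_n)}{B(z_n)}\to y
 \qquad\text{imply}\qquad P(X_n\le z_n)\to1-G(y).
\end{equation}
Indeed, with $m=\lfloor z_n\rfloor+1$ and any $j\ge0$,
\[
 \{T_m>n\}\subset\{X_n\le z_n\}\subset
 \{T_{m+j}>n\}\cup\Bigl\{\inf_{k\ge T_{m+j}}X_k<m\Bigr\}.
\]
A bounded change of $t$ changes $A(t)$ and $B(t)$ by $o(B(t))$. Hence
$P(T_{m+j}>n)\to1-G(y)$ for each fixed $j$, and \eqref{back} proves the claim.

In case (i) apply \eqref{invert} with $z_n=xn^{\delta/2}$ and $y=x^{-2/\delta}$.
In cases (iii)--(v) apply it with $z_n=nv_0+xv_0B(nv_0)$ and $y=-x$. In case (ii)
define $\Lambda=\Lambda(n)$ by $\Lambda D(\Lambda)=n$, so that
$\Lambda\sim an/\log n$. For $z_n=\Lambda+xn/(\log n)^2$, \eqref{slow} gives
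\[
 \frac{n-z_nD(z_n)}{z_n}
 =\frac{(\Lambda-z_n)D(\Lambda)}{z_n}+D(\Lambda)-D(z_n)\to-\frac x{a^2},
\]
and \eqref{invert} applies again.
\end{proof}

\section{Mean and variance of the BLP}\label{sec:meanvar}

We work at one site and drop it from the notation. Let $\tau_m=m+F(m)$ be the
index of the $m$-th success. Each trial succeeds with conditional probability at
least $\min p>0$. So $\tau_m$ is stochastically dominated by a sum of $m$ i.i.d.\
geometric variables, and for any value of $\bar p$
\begin{equation}\label{tau}
 E\tau_m^s\le C_sm^s\qquad(s>0).
\end{equation}

\begin{prop}\label{pr:moments}
Let $\bar p=1/2$. Then $\nu>0$ and $\delta+\tilde\delta=1-2/\nu$. For $x\ge1$ and
$s>0$,
\begin{gather*}
 E_x(V_1-x)=\tfrac\nu2(1-\delta)+O(x^{-1/2}),\qquad
 E_x(V_1-x)^2=\nu x+O(x^{1/2}),\\
 E_x|V_1-x|^s\le C_sx^{s/2}.
\end{gather*}
\end{prop}

\begin{proof}
Put $\bd=2\bp-\one$, so that $\br=\bd+K\br$. Products of column vectors are taken
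coordinatewise. Let $\mathcal F_n$ be generated by $\xi(1),\dots,\xi(n)$ and
$R_1,\dots,R_{n+1}$. By \eqref{rdef},
\[
 M_n=\sum_{j=1}^n(2\xi(j)-1)+r(R_{n+1})-r(R_1)
\]
is an $(\mathcal F_n)$-martingale with bounded increments. Given
$\mathcal F_{j-1}$, the variables $\xi(j)$ and $R_{j+1}$ are independent. So the
$j$-th increment has conditional variance $w(R_j)>0$, where
$\bw=\one-\bd^2+K(\br^2)-(K\br)^2$. Moreover,
\[
 \mu\bw=1+\mu\bigl(\br^2-\bd^2-(K\br)^2\bigr)=1+2\mu(\bd\,K\br)
 =1+(\tilde\pi-\pi)\br=\nu/2 .
\]
In particular $\nu>0$. Reflection exchanges $\pi$ and $\tilde\pi$, and so by
\eqref{rdef} it replaces $\br$ by $(\tilde\pi\br)\one-\br$. Thus it preserves
$\nu$, and $\delta+\tilde\delta=2\tilde\pi\br/\nu=1-2/\nu$.

Let $m=x+1$. Under $P_x$, the increment $V_1-x$ has the law of
\begin{equation}\label{incr}
 F(m)-m+1=-M_{\tau_m}+r(R_{\tau_m+1})-r(R_1)+1 .
\end{equation}
Burkholder's inequality and \eqref{tau} give $E|M_{\tau_m}|^s\le C_sm^{s/2}$,
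which proves the bound on absolute moments.

The sequence $(R_{\tau_m+1})_{m\ge1}$ is a Markov chain with transition matrix
$\Pi=\sum_{k\ge0}(D_{1-p}K)^kD_pK$. Since $\tilde\pi=2\mu(I-D_{1-p}K)$, we have
$\tilde\pi\Pi=2\mu D_pK=\tilde\pi$. A state of $\cR_0$ can be reached from every
state, so the corresponding column of $\Pi$ is strictly positive. By Doeblin's
theorem the law of $R_{\tau_m+1}$ tends to $\tilde\pi$ exponentially fast. As
$EM_{\tau_m}=0$, the mean of \eqref{incr} is
\[
 1+\tilde\pi\br-\eta\br+O(e^{-cm})=\tfrac\nu2(1-\delta)+O(e^{-cm}).
\]
In particular $E\tau_m=2m+O(1)$.

Finally, by \eqref{poisson} we can write $\bw-\frac\nu2\one=(I-K)\mathbf f$. Then
$\sum_{j\le n}(w(R_j)-\frac\nu2)+f(R_{n+1})$ is a martingale with bounded
increments, and optional stopping gives
\[
 EM_{\tau_m}^2=E\sum_{j\le\tau_m}w(R_j)=\tfrac\nu2E\tau_m+O(1)=\nu m+O(1).
\]
The remaining terms of \eqref{incr} are bounded, so they change the second moment
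by $O(\sqrt m)$.
\end{proof}

\begin{rem}
By \eqref{rdef}, $(I-K+(\one-\bp)\pi)(\br+\one)=\bp$. The matrix on the left is
invertible: if it annihilates $\mathbf f$, multiplication by $\mu$ gives
$\pi\mathbf f=0$, and then \eqref{poisson} gives $\mathbf f=0$. Hence
$\br=(I-K+(\one-\bp)\pi)^{-1}\bp-\one$. This and \eqref{params} are the formulas
for the parameters in \cite[Section 4]{KP17}.
\end{rem}

\section{The non-critical case}\label{sec:noncrit}

The following form of Foster's criterion holds for any $\bar p$.

\begin{lem}\label{lem:foster}
Let $f,u:\Z_+\to[0,\infty)$. Suppose that $E_xf(V_1)$ is finite for all $x$ and
is at most $f(x)-u(x)$ for $x>x_0$. Then there is $C$ such that
$E_x\sum_{0\le k<\sigma}u(V_k)\le f(x)+C$ for all $x\in\Z_+$.
\end{lem}

\begin{proof}
For all $x$ we have $u(x)\le f(x)-E_xf(V_1)+C\ind{x\le x_0}$. Evaluate this at
$V_k$, sum over $k<n\wedge\sigma$, take expectations and let $n\to\infty$. The
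terms containing $f$ telescope to at most $f(x)$. The expected number of visits
to $[0,x_0]$ before time $\sigma$ is at most $1/\min_{y\le x_0}P_y(V_1=0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:noncrit}]
By reflection we may assume $\bar p>1/2$. The ergodic theorem for $(R_j)$ and the
strong law for the independent trials given $(R_j)$ show that successes have
limiting frequency $\bar p$. So $F(m)/m\to\lambda=(1-\bar p)/\bar p<1$ a.s. By
\eqref{tau} the convergence holds in $L^2$, and $E_xV_1^s\sim\lambda^sx^s$ for
$s=1,2$. Lemma~\ref{lem:foster} with $f(x)=x^s$ and $u(x)=cx^s$ gives
\[
 E_x\sum_{0\le k<\sigma}V_k^s\le C(1+x^s),\qquad s=1,2.
\]
By the Markov property,
\[
 E_0W^2\le2E_0\sum_{1\le k<\sigma}V_k\sum_{k\le j<\sigma}V_j
 \le CE_0\sum_{1\le k<\sigma}V_k^2<\infty .
\]
Since $\sigma\le W+1$, also $E_0\sigma^2<\infty$. Proposition~\ref{pr:walk} gives
$X_n/n\to v>0$. The proof of Theorem~\ref{th:limdist}(v) used only the finiteness
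of these two second moments, so it gives the Gaussian limit.
\end{proof}

\section{Proof of Theorem \ref{th:tails}}\label{sec:tails}

From now on $\bar p=1/2$. We use only two properties of $V$: the estimates of
Proposition~\ref{pr:moments} and the positivity of its transition probabilities.

\subsection{Four lemmas}

The first lemma is Taylor's formula for one step of $V$.

\begin{lem}\label{lem:taylor}
Let $s\ge0$ and $\beta>0$. Suppose that $\phi:[0,1]\times[0,\infty)\to\R$
satisfies $|\phi(u,y)|\le\beta(1+y)^s$. Suppose also that on
$[0,1]\times[\frac12,\frac32]$ it is $C^3$, with all derivatives of order at most
$3$ bounded by $\beta$. Then for all integers $x\ge1$
\[
 \Bigl|E_x\phi\Bigl(\frac1x,\frac{V_1}x\Bigr)-\phi(0,1)
 -\frac{\mathcal L\phi}x\Bigr|\le C_s\beta x^{-3/2},
\]
where $\mathcal L\phi$ is the value of
$\phi_u+\frac\nu2\bigl(\phi_{yy}+(1-\delta)\phi_y\bigr)$ at $(0,1)$.
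\end{lem}

Taking $\phi(u,y)=y^s$ with $s>0$, we get
\begin{equation}\label{power}
 E_xV_1^s-x^s=\tfrac\nu2s(s-\delta)x^{s-1}+O(x^{s-3/2}).
\end{equation}
Taking $\phi(u,y)=(y\vee\frac12)^s$ shows that \eqref{power} also holds for
$s<0$, with $V_1$ replaced by $V_1\vee\frac x2$.

In the next three lemmas $\delta>0$.

\begin{lem}\label{lem:green}
If $s<\delta$ and $s\ne0$, then for all $x\in\Z_+$
\[
 E_x\sum_{0\le k<\sigma}(V_k\vee1)^{s-1}\le C_s(1+x)^{s\vee0}.
\]
\end{lem}

In particular, $\sum_{1\le k<\sigma}V_k^{\delta-3/2}$ has finite expectation
under each $P_x$.

\begin{lem}\label{lem:h}
Put $e(y)=E_yV_1^\delta-y^\delta$. For every $x\in\Z_+$ the limit $h(x)$ in
Theorem~\ref{th:tails} exists, and
\[
 h(x)=E_xV_1^\delta+E_x\sum_{1\le k<\sigma}e(V_k)\in(0,\infty).
\]
\end{lem}

We treat $\sigma$ and $W$ together, by taking $\gamma=1$ for the former and
$\gamma=2$ for the latter. Put
\[
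 \alpha=\frac\delta\gamma,\qquad\theta=\frac2{\nu\gamma^2},\qquad
 \kappa=\frac{\theta^\alpha}{\Gamma(1+\alpha)} .
\]
Let $Z$ have the gamma density $z^{\alpha-1}e^{-z}/\Gamma(\alpha)$, and define
\[
 g(t,y)=P(\theta y^\gamma/Z>t),\qquad t\in\R,\ y\ge0 .
\]
To explain this choice, let $Y$ solve
$dY=\frac\nu2(1-\delta)\,dt+\sqrt{\nu Y}\,dB$ with $Y_0=y$. Then
$\theta y^\gamma/Z$ has the law of the integral of $Y^{\gamma-1}$ up to the
hitting time of $0$. We shall not use this fact.

We have $g(t,y)=1$ for $t<0$, and $g(t,0)=\ind{t<0}$. For $t>0$,
\begin{equation}\label{glim}
 t^\alpha g(t,y)=\frac1{\Gamma(\alpha)}\int_0^{\theta y^\gamma}
 z^{\alpha-1}e^{-z/t}\,dz\ \nearrow\ \kappa y^\delta\qquad(t\to\infty).
\end{equation}

\begin{lem}\label{lem:g}
For $t\in\R$ and integers $x\ge1$ put
$\Delta(t,x)=E_xg(t-x^{\gamma-1},V_1)-g(t,x)$. Then $\Delta(t,x)=0$ for $t<0$,
and
\[
 |\Delta(t,x)|\le Cx^{-3/2}(1+t/x^\gamma)^{-\alpha}\qquad\text{for }t\ge0 .
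\]
\end{lem}

\subsection{Case \texorpdfstring{$\delta>0$}{delta>0}}

Fix $x\in\Z_+$. For $1\le k\le\sigma$ put $S_k=\sum_{1\le j<k}V_j^{\gamma-1}$,
and let $S=S_\sigma\in[0,\infty]$. Thus $S=\sigma-1$ if $\gamma=1$ and $S=W$ if
$\gamma=2$. Both tail estimates amount to
\begin{equation}\label{goal}
 \lim_{t\to\infty}t^\alpha P_x(S>t)=\kappa h(x).
\end{equation}

Let $t>0$ and $n>t+1$. Then
$g(t-S_{n\wedge\sigma},V_{n\wedge\sigma})=\ind{S>t}$. Indeed, if $\sigma\le n$
this is the formula for $g(\cdot,0)$, and otherwise $S_n\ge n-1>t$ and both sides
equal $1$. Telescoping from time $1$ to time $n\wedge\sigma$ and using the Markov
property, we obtain the identity
\begin{equation}\label{identity}
 P_x(S>t)=E_xg(t,V_1)+E_x\sum_{1\le k<\sigma}\Delta(t-S_k,V_k).
\end{equation}
The terms with $S_k>t$, which include those with $k\ge n$, vanish. Write the
right side as $J_1(t)+J_2(t)$, where $J_2(t)$ is the contribution of the terms
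with $t/2<S_k\le t$.

\medskip
\textit{Step 1. The early terms:} $t^\alpha J_1(t)\to\kappa h(x)$.

By \eqref{glim} and dominated convergence,
$t^\alpha E_xg(t,V_1)\to\kappa E_xV_1^\delta$, and
$t^\alpha\Delta(t-s,y)\to\kappa e(y)$ for fixed $s$ and $y$. Lemma~\ref{lem:g}
gives
\[
 t^\alpha|\Delta(t-S_k,V_k)|\ind{S_k\le t/2}\le CV_k^{\delta-3/2}.
\]
By Lemma~\ref{lem:green}, the sum of these bounds over $1\le k<\sigma$ is
integrable. Dominated convergence and Lemma~\ref{lem:h} complete the step.

\medskip
\textit{Step 2. The late terms:} $\int_0^\infty t^{\alpha-1}|J_2(t)|\,dt<\infty$.

Choose an integer $m\ge8\alpha$ and put $\e=\alpha/m$. Then $\e\le\alpha$ and
$\gamma\e\le1/4$. Since $(1+z)^{-\alpha}\le z^{-\e}$ for $z>0$,
Lemma~\ref{lem:g} gives
\[
 |\Delta(t-S_k,V_k)|\le CV_k^{-5/4}(t-S_k)^{-\e}\qquad(t>S_k).
\]
The $k$-th term belongs to $J_2(t)$ when $S_k\le t<2S_k$. For $q\ge0$ and $s>0$
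we have $\int_s^{2s}t^{q+\e-1}(t-s)^{-\e}\,dt=C_qs^q$. Hence, reading $0$-th
powers as $1$,
\begin{equation}\label{late}
 \int_0^\infty t^{q+\e-1}|J_2(t)|\,dt
 \le C_qE_x\sum_{1\le k<\sigma}S_k^qV_k^{-5/4}\le C_q'E_xS^q .
\end{equation}
The last inequality comes from Lemma~\ref{lem:green} with $s=-1/4$, whose bound
does not depend on the starting point. For $q=0$ it is immediate. For $q>0$,
apply the strong Markov property at the first $k$ with $S_k>z$ to get
\[
 E_x\sum_{1\le k<\sigma}\ind{S_k>z}V_k^{-5/4}\le CP_x(S>z),
\]
and integrate against $qz^{q-1}\,dz$.

Suppose that $E_xS^q<\infty$ and $q+\e<\alpha$. By Step 1,
$J_1(t)=O(t^{-\alpha})$. Together with \eqref{late} this shows that
$\int_1^\infty t^{q+\e-1}P_x(S>t)\,dt<\infty$, that is, $E_xS^{q+\e}<\infty$.
Starting from $q=0$ and repeating this $m-1$ times, we find that
$E_xS^{\alpha-\e}<\infty$. Now use \eqref{late} with $q=\alpha-\e$.

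\medskip
\textit{Step 3. Monotonicity.}

By Steps 1 and 2, for every $\lambda>1$
\[
 \lim_{T\to\infty}\int_T^{\lambda T}t^{\alpha-1}P_x(S>t)\,dt
 =\kappa h(x)\log\lambda .
\]
The integral lies between $P_x(S>\lambda T)$ and $P_x(S>T)$, each multiplied by
$T^\alpha(\lambda^\alpha-1)/\alpha$. Therefore
\[
 \frac{\alpha\log\lambda}{\lambda^\alpha-1}\,\kappa h(x)
 \le\liminf_{t\to\infty}t^\alpha P_x(S>t)
 \le\limsup_{t\to\infty}t^\alpha P_x(S>t)
 \le\frac{\alpha\log\lambda}{1-\lambda^{-\alpha}}\,\kappa h(x).
\]
Letting $\lambda\downarrow1$ proves \eqref{goal}.

\subsection{Case \texorpdfstring{$\delta\le0$}{delta<=0}}

By \eqref{power} there is $x_0$ such that $E_x\sqrt{V_1}\ge\sqrt x$ for $x>x_0$.
Also,
\[
 E_x\bigl|\sqrt{V_1}-\sqrt x\bigr|\le x^{-1/2}E_x|V_1-x|\le C\qquad(x\ge1).
\]
Start $V$ at $x>x_0$ and stop it when it enters $[0,x_0]$. Then $\sqrt{V_k}$ is a
submartingale whose increments have bounded conditional absolute means. If $V$
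were positive recurrent, the stopping time would be integrable, and optional
stopping would give $\sqrt x\le\sqrt{x_0}$. This contradiction completes the
proof of Theorem~\ref{th:tails}. \qed

\section{Proofs of Lemmas \ref{lem:taylor}--\ref{lem:g}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:taylor}]
For $0\le u\le1$ and $z\ge-1$, with derivatives evaluated at $(0,1)$,
\[
 \bigl|\phi(u,1+z)-\phi(0,1)-u\phi_u-z\phi_y-\tfrac12z^2\phi_{yy}\bigr|
 \le C_s\beta\bigl(u^2+u|z|+|z|^3+|z|^{3+s}\bigr).
\]
For $|z|\le1/2$ this is Taylor's theorem. For $|z|>1/2$ each term on the left is
at most $C_s\beta|z|^{3+s}$. Put $u=1/x$ and $z=(V_1-x)/x$, and take
expectations. By Proposition~\ref{pr:moments}, the right side has mean at most
$C_s\beta x^{-3/2}$, while
\[
 E_xz=\frac{\nu(1-\delta)}{2x}+O(x^{-3/2}),\qquad
 E_xz^2=\frac\nu x+O(x^{-3/2}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:green}]
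Apply Lemma~\ref{lem:foster} with $u(x)=c(x\vee1)^{s-1}$ and $c$ small. If
$0<s<\delta$, take $f(x)=x^s$; the required inequality follows from
\eqref{power}, since $s(s-\delta)<0$. If $s<0$, take the bounded function
$f(x)=1-(x\vee1)^s$. Now $s(s-\delta)>0$, and for large $x$
\[
 E_xf(V_1)-f(x)\le x^s-E_x\bigl(V_1\vee\tfrac x2\bigr)^s\le-cx^{s-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:h}]
For $n\ge1$, telescoping gives
\[
 E_x[V_n^\delta\ind{n<\sigma}]=E_xV_{n\wedge\sigma}^\delta
 =E_xV_1^\delta+E_x\sum_{1\le k<n\wedge\sigma}e(V_k).
\]
Choose $s\in(0,\delta)$ with $s\ge\delta-1/2$. By \eqref{power},
$|e(y)|\le Cy^{\delta-3/2}\le Cy^{s-1}$ for $y\ge1$. Lemma~\ref{lem:green} allows
us to let $n\to\infty$. This proves the formula for $h$ and shows that
$h(x)=x^\delta+O(x^s)$ as $x\to\infty$. In particular $h(y)>0$ for some $y\ge1$.
The Markov property at time $1$, applied to the definition of $h$ as a limit,
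gives $h(x)\ge P_x(V_1=y)h(y)>0$ for every $x$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:g}]
For $t<0$ both terms in $\Delta(t,x)$ equal $1$. For $t\ge0$ put $w=t/x^\gamma$
and $\phi(u,y)=g(w-u,y)$. By scaling,
\[
 \Delta(t,x)=E_x\phi(1/x,V_1/x)-\phi(0,1).
\]
It suffices to show that Lemma~\ref{lem:taylor} applies with $s=\delta$ and
$\beta=C(1+w)^{-\alpha}$, and that $\mathcal L\phi=0$.

The bound $0\le\phi(u,y)\le C(1+w)^{-\alpha}(1+y)^\delta$ follows from $g\le1$ if
$w\le2$ and from \eqref{glim} if $w>2$. For the derivatives, let $H(z)=g(z,1)$.
Then $H=1$ on $(-\infty,0]$, and
\[
 H'(z)=-\frac{\theta^\alpha}{\Gamma(\alpha)}z^{-\alpha-1}e^{-\theta/z}
 \qquad(z>0).
\]
So $H$ is smooth on $\R$, and for $j=1,2,3$
\begin{equation}\label{H}
 |H^{(j)}(z)|\le C(1+|z|)^{-\alpha-j},\qquad
 z^2H''(z)+(1+\alpha)zH'(z)=\theta H'(z).
\end{equation}
On $[0,1]\times[\frac12,\frac32]$ we have $\phi=H(z)$ with $z=(w-u)y^{-\gamma}$.
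There $1+|z|\ge c(1+w)$, and the partial derivatives of $z$ of order at most $3$
are $O(1+|z|)$. By the chain rule and \eqref{H}, the derivatives of $\phi$ of
orders $1$, $2$ and $3$ are $O((1+w)^{-\alpha})$, as required.

Finally, at $(0,1)$,
\[
 \phi_u=-H'(w),\qquad\phi_y=-\gamma wH'(w),\qquad
 \phi_{yy}=\gamma^2w^2H''(w)+\gamma(\gamma+1)wH'(w).
\]
Since $\delta=\gamma\alpha$ and $\nu\gamma^2\theta=2$, \eqref{H} gives
\[
 \mathcal L\phi=-H'(w)+\frac{\nu\gamma^2}2
 \bigl(w^2H''(w)+(1+\alpha)wH'(w)\bigr)=0.\qedhere
\]
\end{proof}

\begin{thebibliography}{DKW25}

\bibitem[BS08a]{BS08a} A.-L. Basdevant and A. Singh. On the speed of a cookie
random walk. \emph{Probab. Theory Related Fields} 141:625--645, 2008.

\bibitem[BS08b]{BS08b} A.-L. Basdevant and A. Singh. Rate of growth of a
transient cookie random walk. \emph{Electron. J. Probab.} 13:811--851, 2008.

\bibitem[BW03]{BW03} I. Benjamini and D. B. Wilson. Excited random walk.
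\emph{Electron. Comm. Probab.} 8:86--92, 2003.

\bibitem[Chu67]{Chu67} K. L. Chung. \emph{Markov Chains with Stationary
Transition Probabilities}. Second edition, Springer, 1967.

\bibitem[DK15]{DK15} D. Dolgopyat and E. Kosygina. Excursions and occupation
times of critical excited random walks. \emph{ALEA Lat. Am. J. Probab. Math.
Stat.} 12:427--450, 2015.

\bibitem[DKW25]{DKW25} D. Denisov, D. Korshunov and V. Wachtel. \emph{Markov
Chains with Asymptotically Zero Drift: Lamperti's Problem}. Cambridge University
Press, 2025.

\bibitem[DW15]{DW15} D. Denisov and V. Wachtel. Random walks in cones.
\emph{Ann. Probab.} 43:992--1044, 2015.

\bibitem[Fel71]{Fel71} W. Feller. \emph{An Introduction to Probability Theory and
Its Applications, Vol. II}. Second edition, Wiley, 1971.

\bibitem[Gol91]{Gol91} C. M. Goldie. Implicit renewal theory and tails of
solutions of random equations. \emph{Ann. Appl. Probab.} 1:126--166, 1991.

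\bibitem[Gor69]{Gor69} M. I. Gordin. The central limit theorem for stationary
processes. \emph{Dokl. Akad. Nauk SSSR} 188:739--741, 1969.

\bibitem[HMW13]{HMW13} O. Hryniv, M. V. Menshikov and A. R. Wade. Excursions and
path functionals for stochastic processes with asymptotically zero drifts.
\emph{Stochastic Process. Appl.} 123:1891--1921, 2013.

\bibitem[KKS75]{KKS75} H. Kesten, M. V. Kozlov and F. Spitzer. A limit law for
random walk in a random environment. \emph{Compositio Math.} 30:145--168, 1975.

\bibitem[KM11]{KM11} E. Kosygina and T. Mountford. Limit laws of transient
excited random walks on integers. \emph{Ann. Inst. Henri Poincar\'e Probab.
Stat.} 47:575--600, 2011.

\bibitem[KMP22]{KMP22} E. Kosygina, T. Mountford and J. Peterson. Convergence of
random walks with Markovian cookie stacks to Brownian motion perturbed at
extrema. \emph{Probab. Theory Related Fields} 182, 2022. arXiv:2008.06766.

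\bibitem[KOS16]{KOS16} G. Kozma, T. Orenshtein and I. Shinkar. Excited random
walk with periodic cookies. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}
52:1023--1049, 2016.

\bibitem[KP17]{KP17} E. Kosygina and J. Peterson. Excited random walks with
Markovian cookie stacks. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}
53:1458--1497, 2017. arXiv:1504.06280.

\bibitem[KZ08]{KZ08} E. Kosygina and M. P. W. Zerner. Positively and negatively
excited random walks on integers, with branching processes. \emph{Electron. J.
Probab.} 13:1952--1979, 2008.

\bibitem[Lam63]{Lam63} J. Lamperti. Criteria for stochastic processes II:
passage-time moments. \emph{J. Math. Anal. Appl.} 7:127--145, 1963.

\bibitem[Lin22]{Lin22} J. W. Lindeberg. Eine neue Herleitung des
Exponentialgesetzes in der Wahrscheinlichkeitsrechnung. \emph{Math. Z.}
15:211--225, 1922.

\bibitem[Loy62]{Loy62} R. M. Loynes. The stability of a queue with
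non-independent inter-arrival and service times. \emph{Proc. Cambridge Philos.
Soc.} 58:497--520, 1962.

\bibitem[Zer05]{Zer05} M. P. W. Zerner. Multi-excited random walks on integers.
\emph{Probab. Theory Related Fields} 133:98--122, 2005.

\end{thebibliography}

\end{document}
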